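\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A random series yields a doubling measure that charges a curve]{A random series yields a doubling measure\\ that charges a rectifiable curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Garnett, Killip, and Schul that some doubling measure on $\R^d$ assigns positive mass to a curve of finite length.
\end{abstract}

\maketitle

\section{Introduction}

Write $B(x,r)$ for the open Euclidean ball with center $x$ and radius $r$. We call a nonzero, locally finite Borel measure $\nu$ on $\R^d$ \emph{doubling} when
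$$
\nu(B(x,2r))\leq C\,\nu(B(x,r))
$$
with $C$ independent of $x$ and $r$. By a \emph{rectifiable curve} we mean the image of a continuous map $\gamma:[0,1]\to\R^d$ whose total variation, denoted $\length(\gamma)$, is finite.

This note contains a new proof of the following result.

\begin{theorem}[Garnett, Killip, and Schul \cite{GKS}]\label{T:1}
In every dimension $d\geq 2$, some doubling measure $\nu$ on $\R^d$ satisfies $\nu(\Gamma)>0$ for some rectifiable curve $\Gamma$.
\end{theorem}

The proof in \cite{GKS} uses a measure with independent, strongly biased ternary digits. Two binomial tail estimates produce a small family of cubes carrying most of the mass, and these cubes are linked by segments over longer and longer blocks of scales.

Later work provides a quicker route, in three steps. First, one builds a doubling measure of packing dimension less than one, as in \cite{GKS} or \cite{KRS}. Second, one passes to a subset of positive measure on which the dimension bound holds uniformly. Third, one covers this subset by a curve. Badger \cite{Badger} spells out this deduction using a theorem of Balka and Keleti \cite{BK}; results of this type go back to Mart\'{\i}n and Mattila \cite{MM}, and another version appears in \cite{BS25}. The last two steps also follow from the density criteria of Badger and Schul \cite{BS16} and of Azzam and Mourgoglou \cite{AM}. Of these arguments, the closest to ours is \cite[\S3]{BS16}. It compares the diameter of each cube with its mass, selects a tree of cubes by a stopping time, and then invokes the parametrization theorem for continua of finite length.

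We will not compute a dimension, select a subset, or parametrize a set. Our measure is the periodized distribution of a series $f$ of step functions on $[0,1)$. Its digits range over all of $\Z^d$, so a dyadic translation alters a single digit, without carrying, and doubling follows at once. Our curve is the same series with a speed limit imposed on each term. One geometric series then bounds both the length of the curve and the measure of the set where it differs from $f$. Only basic measure theory is assumed.

\subsection*{Acknowledgements:}
The use of independent digits biased toward one value is taken from \cite{GKS}, where it is traced to Riesz products and to Kahane \cite{Kahane}. Three other devices are borrowed. The stability of exponential weights under shifts, \eqref{E:p} below, is the principle of the Laplace mechanism in differential privacy \cite{DMNS}. Summing minima by way of geometric means is the Bhattacharyya bound of statistics. Replacing jumps by steep ramps is familiar from proofs of Lusin's theorem.

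\section{Proof}

\subsection{The Measure}
Fix $\delta\in(0,1)$ so small that
\begin{equation}\label{E:theta}
\theta:=\sum_{a\in\Z^d}(1+|a|)\,\delta^{|a|/2}<\sqrt2 .
\end{equation}
This is possible because the sum tends to $1$ as $\delta\downarrow0$, by dominated convergence. Let $p(a)=c\,\delta^{|a|}$, where $c\in(0,1)$ is chosen to make $p$ a probability distribution on $\Z^d$. The triangle inequality gives
\begin{equation}\label{E:p}
p(a+b)\leq\delta^{-|a|}\,p(b)\qquad\text{for all } a,b\in\Z^d.
\end{equation}

Enumerate $\Z^d$ and cut $[0,1)$ into consecutive half-open intervals $I_a$ of lengths $p(a)$. Cut each of these in the same proportions, and so on. In this way each word $w=(a_1,\dots,a_n)$, with $n\geq1$ and $a_j\in\Z^d$, labels an interval $I_w$ of length
$$
|I_w|=p(a_1)\cdots p(a_n).
$$
Let $X_n$ be the function equal to $a_n$ on each $I_{(a_1,\dots,a_n)}$. With respect to Lebesgue measure $\PP$ on $[0,1)$, the $X_n$ are independent with distribution $p$. Set
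\begin{equation}\label{E:f}
f=\sum_{n=1}^\infty 2^{-n}X_n=\sum_w v_w\chi_{I_w},
\qquad\text{where } v_{(a_1,\dots,a_n)}=2^{-n}a_n .
\end{equation}
The series converges absolutely almost everywhere, since $\int|X_n|\,d\PP\leq\theta$. For Borel sets $E\subseteq\R^d$, define
$$
\nu(E)=\sum_{z\in\Z^d}\PP(f\in E+z).
$$
This measure is $\Z^d$-periodic and $\nu([0,1)^d)=1$, so it is nonzero and locally finite.

\begin{lemma}\label{L:doubling}
The measure $\nu$ is doubling.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{E:shift}
\nu(E+2^{-n}a)\leq\delta^{-|a|}\,\nu(E)\qquad\text{for all } n\in\Z \text{ and } a\in\Z^d.
\end{equation}
For $n\leq0$ this follows from periodicity. For $n\geq1$, write $f=2^{-n}X_n+Y$ with $Y$ independent of $X_n$. By \eqref{E:p},
$$
\PP(f\in E+2^{-n}a)=\sum_{b\in\Z^d}p(a+b)\,\PP(2^{-n}b+Y\in E)\leq\delta^{-|a|}\,\PP(f\in E).
$$
Summing over the integer translates of $E$ gives \eqref{E:shift}.

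Given $x$ and $r$, choose $n\in\Z$ with $r\leq2^{-n}\sqrt d<2r$. Each point of $B(x,2r)$ lies at distance less than $r$ from some $x+2^{-n}a$ with $a\in\Z^d$. Then $2^{-n}|a|<3r$, so $|a|<3\sqrt d$. Hence, by \eqref{E:shift},
\[
\nu(B(x,2r))\leq\sum_{|a|<3\sqrt d}\nu\bigl(B(x,r)+2^{-n}a\bigr)
\leq\nu(B(x,r))\sum_{|a|<3\sqrt d}\delta^{-|a|}. \qedhere
\]
\end{proof}

\subsection{The Building Blocks}
The term $v_w\chi_{I_w}$ in \eqref{E:f} jumps from $0$ to $v_w$ and back. Given $L>0$, we replace it by the continuous path
$$
\gamma_w(t)=\frac{v_w}{|v_w|}\,\min\bigl\{|v_w|,\ L\dist(t,\R\setminus I_w)\bigr\},\qquad t\in[0,1],
$$
with $\gamma_w=0$ if $v_w=0$. During $I_w$, this path heads for $v_w$ at speed $L$, waits there, and returns to $0$ at speed $L$. If $I_w$ is too short for the whole trip, it turns back at the midpoint of $I_w$. The time it spends in motion is therefore
$$
\tau_w=\min\bigl\{2|v_w|/L,\ |I_w|\bigr\},
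$$
and at all other times it agrees with $v_w\chi_{I_w}$. Thus
\begin{equation}\label{E:block}
\sup|\gamma_w|\leq\length(\gamma_w)=L\tau_w
\qquad\text{and}\qquad
\PP(\gamma_w\neq v_w\chi_{I_w})=\tau_w .
\end{equation}

\begin{lemma}[The total time in motion]\label{L:time}
The sum $T=\sum_w\tau_w$ is finite, and $T\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
The smaller of two nonnegative numbers is at most their geometric mean, so
$$
T\leq\sqrt{\frac2L}\,\sum_{n=1}^\infty 2^{-n/2}\sum_{a_1,\dots,a_n}\sqrt{|a_n|\,p(a_1)\cdots p(a_n)} .
$$
The inner sum is a product of $n$ sums over $\Z^d$, each at most $\theta$ because $p(a)\leq\delta^{|a|}$. Hence $T\leq\sqrt{2/L}\,\sum_{n\geq1}(\theta/\sqrt2)^n$, and this series converges by \eqref{E:theta}.
\end{proof}

\subsection{The Curve}
Put
$$
\gamma=\sum_w\gamma_w\qquad\text{and}\qquad\Gamma=\gamma([0,1]).
$$
By Lemma~\ref{L:time} we may take $L$ so large that $T<1$. Theorem~\ref{T:1} then follows from Lemma~\ref{L:doubling} and the next proposition.

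\begin{proposition}[The length and measure of $\Gamma$]
The map $\gamma$ is continuous, $\length(\gamma)\leq LT$, and
$$
\nu(\Gamma)\geq\PP(f\in\Gamma)\geq1-T.
$$
\end{proposition}

\begin{proof}
By the first half of \eqref{E:block}, the series for $\gamma$ converges absolutely and uniformly, so $\gamma$ is continuous, and $\length(\gamma)\leq\sum_w\length(\gamma_w)=LT$. By the second half, this series agrees term by term with the series \eqref{E:f} for $f$ outside a set of measure at most $T$. Off that set, $f(t)=\gamma(t)\in\Gamma$. Finally, $\PP(f\in\Gamma)$ is the term $z=0$ in the definition of $\nu(\Gamma)$.
\end{proof}

We end with two comments. As in \cite{GKS}, a single curve can carry nearly all the mass of the unit cube. Indeed,
$$
\nu\bigl([0,1)^d\cap(\Gamma+\Z^d)\bigr)=\PP(f\in\Gamma+\Z^d)\geq1-T,
$$
and only finitely many integer translates of $\Gamma$ meet the cube. It suffices to take $L$ large and join these translates by segments.

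The construction of the curve also applies to the original measure of \cite{GKS}. On the unit cube, that measure is the distribution of $\sum3^{-n}X_n$, where all coordinates of all the $X_n$ are independent and equal $0,1,2$ with probabilities $\delta,1-2\delta,\delta$. With $v_w=3^{-n}a_n$, the geometric series in Lemma~\ref{L:time} has ratio $(2\sqrt\delta+\sqrt{1-2\delta})^d/\sqrt3$, which is less than $1$ for small $\delta$.

\end{document}
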